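\documentclass[pra,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}
\title{Optical depth and the complete set of polaritons in unbounded dissipative media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this article we determine which photon modes must be added to the Langevin noise operators in order to diagonalize the Huttner-Barnett Hamiltonian when the medium extends to infinity. We treat media whose density varies slowly across a Fresnel zone at large distance, and lossy films and substrates with arbitrary structure of bounded height. We prove that the required photons are exactly those arriving from directions of finite optical depth. The Langevin noise method is therefore exact if and only if these directions have zero solid angle, which can happen even when the permittivity tends to one at infinity. We also prove that the Fresnel scale in the hypothesis cannot be replaced by a smaller power of the distance. In particular, an absorber with a paraboloidal hole supports polaritons that are neither Langevin modes nor scattered free photons.
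\end{abstract}
\maketitle

\section{Introduction}
Two methods dominate the quantum theory of light in absorbing matter. In the canonical method of Huttner and Barnett~\cite{HB}, later extended to inhomogeneous media~\cite{SW,Philbin}, the field is coupled to a continuum of oscillators. In the Langevin noise method of Gruner and Welsch~\cite{GW}, the whole field is radiated by fluctuating currents through the classical Green tensor.

Following Di Stefano \emph{et al.}~\cite{DiStefano}, Drezet~\cite{Drezet} showed that the second method misses photon modes when a localized body is surrounded by vacuum. He concluded that the two methods can be identified only if dissipation persists at infinity, and then only for practical purposes and at the price of time symmetry. The missing modes of a finite body have since been constructed in detail~\cite{Drezet2,Dorier,Semin,C24}. Dorier \emph{et al.}~\cite{Dorier} formulated the diagonalization with M{\o}ller operators, and Ciattoni~\cite{C26a} derived the resulting `modified Langevin noise formalism' directly from the canonical variables of a magnetodielectric body. This formalism reduces to the Langevin one when the absorber fills space, and it is recovered from the latter when a uniform background loss tends to zero~\cite{Hanson,C26b}. Flat geometries have been solved explicitly~\cite{DiStefano,EZ}, and a commutator identity holds with input fields on a finite surface that may cut through the medium~\cite{Agarwal}. These works do not say which modes are complete for a graded halo, a medium that is opaque in some directions only, or an infinite rough substrate.

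The aim of this work is to answer that question. We prove that a direction contributes photon modes precisely when its optical depth $\int_0^\infty\omega\varepsilon''(r\n,\omega)\,dr$ is finite, and that nothing else is missing (Theorem 1). The finite body and the uniform absorber are the two extreme cases. Some hypothesis on the geometry is needed, and we show that the length scale in ours is optimal (Theorem 2). The example doing so also shows that the modified formalism does not extend to all unbounded media.

The closest mathematical precedent known to us concerns the scalar wave equation with instantaneous damping, where radial bounds of order $1/r$ separate decay from non-decay of the energy~\cite{MN}. Here the medium is dispersive, and completeness is decided direction by direction. We use the self-adjoint form of the dissipative Maxwell equations~\cite{Tip,FS}, Kato's smoothness method~\cite{Kato,RS}, and propagation observables of the kind used in scattering theory~\cite{DG}.

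The paper is organized as follows. Section II defines the model and states the optical depth rule. Section III constructs the Langevin modes for any geometry, and Section IV treats the photon modes. Section V gives the field operator and discusses unitarity and time symmetry. Section VI presents the paraboloidal hole. The longer estimates are proved in the appendices.

\section{The Huttner-Barnett model and the completeness problem}
\subsection{The evolution operator}
We use the model of Ref.~\cite{Drezet}, with unit speed of light:
\begin{gather}
\partial_t\E=\nabla\times\B-\partial_t\mathbf P,\qquad \partial_t\B=-\nabla\times\E,\nonumber\\
(\partial_t^2+\omega^2)\X_\omega=\sqrt{2\sigma_\omega/\pi}\,\E,\qquad
\mathbf P=\int_0^\infty d\omega\sqrt{2\sigma_\omega/\pi}\,\X_\omega .
\end{gather}
Here $\sigma_\omega(\x)=\omega\varepsilon''(\x,\omega)$ is the conductivity. A \emph{band} is a compact interval $I\subset(0,\infty)$. We assume throughout that there is a bounded measurable density $\rho(\x)\ge0$ such that
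\begin{equation}
\sigma_\omega\le C\rho,\quad \int_0^\infty\!\sigma_\omega\,d\omega\le C\rho,
\quad\text{and on each band}\quad
\sigma_\omega\ge c_I\rho,\quad|\partial_\omega\sigma_\omega|\le C_I\rho.
\label{mat}
\end{equation}
Any arrangement of finitely many damped Drude or Lorentz materials, with bounded concentrations, satisfies Eq.~(\ref{mat}). Oscillators outside $\Omega=\{\rho>0\}$ are uncoupled and are discarded. Below, $C$ and $c$ are positive constants that may depend on the medium and the band, and $\br{\x}=(1+|\x|^2)^{1/2}$.

For real $\omega$ of either sign put
\begin{equation}
g_\omega=\sqrt{\sigma_{|\omega|}/\pi},\qquad
\Y_\omega=\frac{\partial_t\X_{|\omega|}-i\omega\X_{|\omega|}}{\sqrt2},\qquad
\J=\partial_t\mathbf P=\int_{\mathbb R}g_\omega\Y_\omega\,d\omega .
\end{equation}
Write $u=(\E,\B)$ and $\Psi=(u,\Y)\in\HH=L^2(\mathbb R^3)^6\oplus L^2(\mathbb R\times\Omega)^3$. The energy is $\|\Psi\|^2/2$, and $i\partial_t\Psi=A\Psi$ with $A=A_0+V$,
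\begin{equation}
A_0\Psi=(Mu,\omega\Y),\qquad Mu=(i\nabla\times\B,-i\nabla\times\E),\qquad V\Psi=(-i\J,0,ig\E).
\end{equation}
Since $V$ is bounded, $A$ is self-adjoint. With $\p=-i\nabla$, the eigenvalues of $M$ are $0$ and $\pm|\p|$. The eigenvalue $|\p|$ belongs to transverse fields with $\B=\hat\p\times\E$.

The canonical commutators take the form
\begin{equation}
[\br{F,\hat\Psi},\br{F',\hat\Psi}^\dagger]=\hbar\br{F,AF'}.
\end{equation}
The block $M$ is the usual commutator of $\E$ and $\B$, the block $\omega$ is that of the oscillators, and $V$ comes from $\E=\mathbf D-\mathbf P$. The components of $\hat\Psi$ along $\ker A$ vanish because $\nabla\cdot\mathbf D=\nabla\cdot\B=0$. Its negative frequency components are the adjoints of the positive ones. The states therefore form the Fock space over the positive spectral subspace $\HH_+$ of $A$. The lowering operators are $\br{(\hbar A)^{-1/2}F,\hat\Psi}$ with $F\in\HH_+$, and the Hamiltonian $H$, measured from its ground state, is the second quantization of $\hbar A$. Diagonalizing $H$ thus means finding a complete set of modes in $\HH_+$.

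\subsection{The optical depth rule}
We consider two classes of geometries. A set $\Theta\subset\mathbb R^3$ is \emph{thick} if it occupies at least a fixed positive fraction of every cube of some fixed size.

\emph{Class F.} There are a bounded measurable $w>0$, a thick set $\Theta$, and constants $N$ and $\mu>1/2$ such that
\begin{gather}
w(\x)\le Cw(\y)\left(1+\frac{|\x-\y|}{(\br\x+\br\y)^{\beta}}\right)^{N}\quad\text{with }\beta=\tfrac12,\label{F1}\\
\rho\le Cw^2\ \text{everywhere},\qquad w^2\le C(\rho+\br\x^{-2\mu})\ \text{on }\Theta.\label{F2}
\end{gather}
Thus $w^2$ is an envelope of the density that changes by a bounded factor across a Fresnel zone, whose width at distance $r$ grows like $\sqrt r$. Nothing is required in a bounded region, and $\Theta$ allows for granular media. The set of transparent directions is
\begin{equation}
\Gamma=\Big\{\n\in S^2:\int_0^\infty w^2(r\n)\,dr<\infty\Big\}.
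\end{equation}
If $\Theta=\mathbb R^3$, this is the set where $\int_0^\infty\sigma_\omega(r\n)\,dr$ is finite.

\emph{Class P.} We have $\rho\ge c$ in a layer $|x_3|<L$. Each side of the layer is either closed, meaning that $\rho\ge c$ throughout it, or open, meaning that $\rho=0$ beyond a finite distance from the layer. The structure within that distance is arbitrary. Here $\Gamma$ is the union of the open hemispheres pointing to the open sides. Up to the equator, these are again the directions of finite optical depth.

Let $\HH_{\rm m}$ consist of the states $(0,\Y)$ supported in $\omega>0$. Let $\HH_{\rm ph}(\Gamma)$ consist of the states $(u,0)$ with $u$ in the positive spectral subspace of $M$ and with Fourier transform vanishing for $\hat\p\notin\Gamma$.

\textbf{Theorem 1.} \emph{For a medium of class F or P, the strong limits}
\begin{equation}
W_\pm=\lim_{t\to\pm\infty}e^{iAt}e^{-iA_0t}
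\end{equation}
\emph{exist on $\HH_{\rm m}\oplus\HH_{\rm ph}(\pm\Gamma)$ and map this space unitarily onto $\HH_+$. Hence there are independent bosonic operators, generating the whole Fock space, such that}
\begin{equation}
H=\int_\Omega d^3\x\int_0^\infty d\omega\,\hbar\omega\,\mathbf f_\omega^{{\rm in}\dagger}\cdot\mathbf f_\omega^{\rm in}
+\sum_{j=1,2}\int_{-\hat\kk\in\Gamma}d^3\kk\,\hbar k\,a_{\kk j}^{{\rm in}\dagger}a_{\kk j}^{\rm in}.
\label{Ham}
\end{equation}
\emph{The Langevin operators $\mathbf f^{\rm in}_\omega$ alone are complete if and only if $\Gamma$ has zero solid angle.}

The following media belong to class F. In checking Eq.~(\ref{F1}), note that $\br\x/\br\y$ is at most a constant times the square of the bracket appearing there, for any $\beta\le1/2$.
\begin{itemize}
\item Any finite body, with $w=\br\x^{-1}$. Here $\Gamma=S^2$.
\item A three-dimensional lattice of lossy particles in vacuum, with $w=1$. Here $\Gamma$ is empty.
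\item A body with a halo of density comparable to $r^{-a}$, $a\ge0$. Here $\Gamma$ is empty for $a\le1$ and equals $S^2$ for $a>1$.
\item The density $\br\x^{-a}\,{\rm dist}(\hat\x,\mathcal C)^3$, with $0\le a\le1$ and $\mathcal C\subset S^2$ closed and nonempty. Take $w^2=\br\x^{-a}[{\rm dist}(\hat\x,\mathcal C)+\br\x^{-1/2}]^3$. Here $\Gamma=\mathcal C$, so every closed set of directions occurs.
\end{itemize}

The antiunitary time reversal $(\E,\B,\Y)\mapsto(\E^*,-\B^*,-\Y^*)$ commutes with $A$ and $A_0$, reverses $\p$, and exchanges $W_+$ and $W_-$. It is therefore enough to prove the theorem for $W_+$.

\section{The Langevin modes of an arbitrary medium}
This section uses only Eq.~(\ref{mat}). We write $\HH_I$ for the spectral subspace of $A$ in a band $I$, $\Psi(t)=e^{-iAt}\Psi$, and $\|F\|_{tx}^2=\int\|F(t)\|^2dt$. The corresponding space is $L^2_{tx}$.

\subsection{The absorption bound}
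Define the bounded operators $K\Psi=\sqrt\rho\,\E$ and $K'\Psi=\J/\sqrt\rho$, with values in $L^2(\Omega)^3$. We first show that
\begin{equation}
\|K\Psi(t)\|_{tx}+\|K'\Psi(t)\|_{tx}\le C\|\Psi\|\qquad(\Psi\in\HH_I).
\label{abs}
\end{equation}
By the local smoothness criterion (Ref.~\cite{RS}, Theorem XIII.30), it suffices that $\eta\|(A-z)^{-1}K^\dagger\|^2$, and the same quantity with $K'$, be bounded for ${\rm Re}\,z\in I$ and $0<\eta={\rm Im}\,z<1$. For such $z$, Eq.~(\ref{mat}) gives
\begin{equation}
\Sigma(\x,z)=\int_{\mathbb R}\frac{ig_\omega^2\,d\omega}{z-\omega}=-iz[\varepsilon(\x,z)-1],\qquad
c\rho\le{\rm Re}\,\Sigma\le|\Sigma|\le C\rho .
\end{equation}
The lower bound holds because ${\rm Re}\,\Sigma$ is the Poisson integral of $\sigma$. The upper bound follows by subtracting from $g_\omega^2$ its value at ${\rm Re}\,z$, on a small interval centered there.

Let $(A-z)\Phi=K^\dagger F$. The components of $\Phi$ obey $\Y=ig\E/(z-\omega)$, so
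\begin{equation}
c\|K\Phi\|^2\le\int{\rm Re}\,\Sigma\,|\E|^2d^3\x=\eta\|\Y\|^2\le\eta\|\Phi\|^2=-{\rm Im}\br{K\Phi,F}\le\|K\Phi\|\|F\|.
\end{equation}
Hence $\eta\|\Phi\|^2\le C\|F\|^2$. For $K'$, let $\Phi_0=(0,0,gF/[\sqrt\rho(\omega-z)])$. Then $\eta\|\Phi_0\|^2\le C\|F\|^2$ and
\begin{equation}
(A-z)^{-1}K'^\dagger F=\Phi_0-(A-z)^{-1}K^\dagger(\Sigma F/\rho).
\end{equation}
The bound for $K$ controls the last term, and Eq.~(\ref{abs}) follows.

\subsection{From approximate to exact solutions}
We shall use the following form of the Cook-Kato argument. Let $\Phi(t)$ be bounded in $\HH$, and put $R=(\partial_t+iA)\Phi$ for $t\ge1$. Let $\chi_0(\omega)=\int\kappa(s)e^{-i\omega s}ds$ be smooth and supported in a band $I$. Suppose that:
\begin{enumerate}
\item[(i)] $\|R(t)\|$ is bounded by the sum of an integrable and a square integrable function;
\item[(ii)] $\int_T^\infty|\br{\Psi(t),R(t)}|\,dt\to0$ as $T\to\infty$, uniformly over unit vectors $\Psi\in\HH_I$;
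\item[(iii)] $\int\kappa(s)\Phi(t+s)\,ds-\Phi(t)\to0$ as $t\to\infty$.
\end{enumerate}
Then \emph{$e^{iAt}\Phi(t)$ converges to a vector of $\HH_I$.} Indeed, its projection on $\HH_I$ converges by (ii). By (i), $\Phi(t+s)-e^{-iAs}\Phi(t)\to0$ for each $s$. Dominated convergence and (iii) then give $\chi_0(A)\Phi(t)-\Phi(t)\to0$, so the complementary projection tends to zero.

By Eq.~(\ref{abs}), conditions (i) and (ii) hold for any contribution to $R$ of the form
\begin{equation}
K^\dagger F+K'^\dagger F'+R_1,\qquad F,F'\in L^2_{tx},\quad\int\|R_1\|\,dt<\infty .
\label{good}
\end{equation}
For a purely electromagnetic trial state $\Phi=(\tilde u,0)$ we have
\begin{equation}
R=\big((\partial_t+iM)\tilde u,0\big)-K'^\dagger(\sqrt\rho\,\tilde\E).
\label{trial}
\end{equation}

Now take $\Phi=(0,e^{-i\omega t}\Y)$, with $\Y$ supported in a band on which $\chi_0=1$. Then $R=K^\dagger(\J/\sqrt\rho)$, and $\J/\sqrt\rho\in L^2_{tx}$ by Plancherel's theorem and $g^2\le C\rho$. So $W_+$ exists on $\HH_{\rm m}$, with values in $\HH_+$. The Langevin modes thus exist and are orthonormal in every geometry.

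\subsection{Reduction to the radiation field}
Let $\Psi\in\HH_I$. The oscillators obey
\begin{equation}
e^{i\omega t}\Y_\omega(t)=\Y_\omega(0)+g_\omega\int_0^te^{i\omega s}\E(s)\,ds,
\label{bath}
\end{equation}
and this converges in norm by Eq.~(\ref{abs}) and Plancherel's theorem. The field obeys $(\partial_t+iM)u=f$, with $f=(-\J,0)\in L^2_{tx}$.

Choose real cutoffs $\chi_0,\chi,\chi_1\in C_c^\infty(0,\infty)$, with $\chi_0=1$ on $I$ and each equal to one near the support of the preceding one. Since $\chi_0(A)\Psi=\Psi$, averaging in time with $\kappa$ leaves $u$ unchanged. Put $u_1=\chi(M)u$, $f_1=\chi(M)f$ and $u_2=u-u_1$. Then $u_2$ is obtained from $f$ by the frequency multiplier $\chi_0(\omega)[1-\chi(M)]/[i(M-\omega)]$, which is smooth and compactly supported in $\omega$. Consequently
\begin{equation}
\|u_2\|_{tx}\le C\|\Psi\|,\qquad u_2(t)\to0,\qquad\|\sqrt\rho\,\E_1\|_{tx}\le C\|\Psi\|,\qquad(\partial_t+i|\p|)u_1=f_1 .
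\label{red}
\end{equation}

Theorem 1 now reduces to two statements:
\begin{enumerate}
\item[(a)] for $\Psi\in\HH_I$, the field $v(t)=e^{i|\p|t}u_1(t)$ converges to an element of $\HH_{\rm ph}(\Gamma)$;
\item[(b)] $W_+$ exists, with values in $\HH_+$, on a dense subset of $\HH_{\rm ph}(\Gamma)$.
\end{enumerate}
Statement (b) makes $W_+$ an isometry on $\HH_{\rm m}\oplus\HH_{\rm ph}(\Gamma)$. By (a) and Eqs.~(\ref{bath}) and (\ref{red}), $e^{iA_0t}\Psi(t)$ has a limit $\Phi$. The map $\Psi\mapsto\Phi$ intertwines $A$ and $A_0$, so $\Phi$ has its frequencies in $I$. Thus $\Phi\in\HH_{\rm m}\oplus\HH_{\rm ph}(\Gamma)$ and $\Psi=W_+\Phi$. The union of the $\HH_I$ is dense in $\HH_+$, so $W_+$ is onto.

We prove (a) and (b) for class F in the next section, and for class P in Appendix C.

\section{The photon modes and the optical depth}
\subsection{Comparing the wave with its rays}
Absorption controls the field only where there is matter. Appendix A extends this control to the envelope:
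\begin{equation}
\|wu_1\|_{tx}+\|w^{-1}f_1\|_{tx}\le C\|\Psi\|.
\label{env}
\end{equation}
Next put $U_t=e^{i|\p|t}\chi_1(|\p|)$, so that $v=U_tu_1$ and $\partial_tv=U_tf_1$. Let $w_t$ be the multiplier $w(t\hat\p)$, the envelope seen along the ray of direction $\hat\p$. Fix a smooth, radial, nonincreasing $\theta$, equal to $1$ for $|\x|\le1$ and to $0$ for $|\x|\ge2$, and write $\theta_t=\theta(\x/\sqrt t)$. Appendix B derives from Eq.~(\ref{F1}) the bounds
\begin{align}
\|w_t^{\pm1}\theta_tU_tF\|&\le C\|w^{\pm1}F\|,\label{L1}\\
|\br{U_tF,\theta_{t+a}U_tF'}|&\le C\|wF\|\|w^{-1}F'\|+Ct^{-1}\|F\|\|F'\|,\label{L2}
\end{align}
uniformly in $t\ge1$ and $a\ge0$. Note also that $\partial_t\theta_t=\psi_t/t$, where $\psi_t$ is nonnegative, uniformly bounded, and supported in $\sqrt t\le|\x|\le2\sqrt t$.

\subsection{Concentration within a Fresnel zone}
Let $n_a(t)=\br{v,(1-\theta_{t+a})v}\ge0$. Then
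\begin{equation}
\frac{dn_a}{dt}=-\frac{\br{v,\psi_{t+a}v}}{t+a}+2\,{\rm Re}\br{v,(1-\theta_{t+a})U_tf_1}.
\end{equation}
By Eqs.~(\ref{env}) and (\ref{L2}), the modulus of the last term is bounded by a function of $t$ that does not depend on $a$ and has integral at most $C\|\Psi\|^2$. Taking $a=0$ gives
\begin{equation}
\int_1^\infty\br{v,\psi_tv}\,\frac{dt}{t}\le C\|\Psi\|^2 .
\label{prop}
\end{equation}
As $a\to\infty$, the last term tends to zero at each $t$, and $n_a(1)\to0$. Dominated convergence gives $\sup_tn_a(t)\to0$. For fixed $a$, the function $\theta_{t+a}-\theta_t$ tends uniformly to zero as $t\to\infty$. Hence $n_0(t)\to0$, and so
\begin{equation}
v(t)-\theta_tv(t)\to0 .
\label{far}
\end{equation}

\subsection{Extinction along the opaque directions}
The part $v_0=\theta_tv$ obeys
\begin{equation}
\partial_tv_0=-w_t^2v_0+w_tS+h,\qquad S=w_tv_0+w_t^{-1}\theta_tU_tf_1,\qquad h=\psi_tv/t .
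\end{equation}
The damping term has been added and subtracted. This is useful because $S\in L^2_{tx}$, by Eqs.~(\ref{env}) and (\ref{L1}). Moreover $\int_1^\infty t\|h\|^2dt<\infty$ by Eq.~(\ref{prop}). With $\tau(s,t)=\int_s^tw_r^2\,dr$, we have at each momentum
\begin{equation}
v_0(t)=e^{-\tau(T,t)}v_0(T)+\int_T^te^{-\tau(s,t)}w_sS(s)\,ds+\int_T^te^{-\tau(s,t)}h(s)\,ds .
\label{duh}
\end{equation}
We show that both integrals tend to zero as $T\to\infty$, uniformly in $t\ge T$. Since $\int_T^tw_s^2e^{-2\tau(s,t)}ds\le1/2$, the first has squared norm at most $\frac12\int_T^\infty\|S\|^2ds$.

For the second, put $b(t)=\int_T^th(s)\,ds$ and $\epsilon_T^2=\int_T^\infty s\|h\|^2ds$. Integration by parts bounds it at each momentum by $2\sup_t|b(t)|$. At a fixed position, $h(s)$ vanishes unless $|\x|^2/4\le s\le|\x|^2$. The Cauchy-Schwarz inequality therefore gives $\|b(\infty)\|\le C\epsilon_T$, and the same support property gives
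\begin{equation}
b(t)=\theta_{4t}\,b(\infty)-\int_t^{16t}\theta_{4t}\,h(s)\,ds .
\end{equation}
In momentum space, $\theta_{4t}$ is convolution with a rescaled Schwartz function. It is thus dominated by a constant times the Hardy-Littlewood maximal operator $\mathcal M$, which is bounded on $L^2$~\cite{Stein}. At each momentum,
\begin{equation}
\sup_{t\ge T}|b(t)|\le C\mathcal Mb(\infty)+C\Big(\int_T^\infty s\,[\mathcal Mh(s)]^2ds\Big)^{1/2}.
\end{equation}
The right side has norm at most $C\epsilon_T$, which tends to zero.

For fixed $T$, the first term of Eq.~(\ref{duh}) converges as $t\to\infty$, and its limit vanishes for $\hat\p\notin\Gamma$. Hence $v_0(t)$ is a Cauchy family whose limit vanishes for $\hat\p\notin\Gamma$. With Eq.~(\ref{far}), this proves (a).

\subsection{Survival along the transparent directions}
Take $v_\infty\in\HH_{\rm ph}(\Gamma)$ with $|\p|$ restricted to a band, and vanishing wherever $\tau(0,\infty)$ exceeds some finite number. Such states are dense. Let $I$ contain that band in its interior, and define $\chi$ and $\chi_1$ from $I$ as above. We apply Section III B to
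\begin{equation}
\tilde u(t)=e^{-iMt}\chi(M)\theta_tv_\infty=\chi(M)U_t^\dagger\theta_tv_\infty\qquad(t\ge1),
\end{equation}
extended by zero to $t<1$. Since $\tilde u-e^{-iMt}v_\infty\to0$, condition (iii) holds.

The operator $\chi(M)$ is bounded for the norm $\|wF\|$ (Appendix A). The adjoint of Eq.~(\ref{L1}), with the lower sign, then gives $\|w\tilde u\|\le C\|w_tv_\infty\|$, which is square integrable in time. So the second term of Eq.~(\ref{trial}) has the form (\ref{good}).

The first term is $r=t^{-1}e^{-iMt}\chi(M)\psi_tv_\infty$, which satisfies (i). For any $\Psi\in\HH_I$, Eq.~(\ref{prop}) and $\int_T^\infty\psi_t\,dt/t=1-\theta_T$ give
\begin{equation}
\int_T^\infty|\br{u,r}|\,dt=\int_T^\infty|\br{v,\psi_tv_\infty}|\,\frac{dt}t\le C\|\Psi\|\br{v_\infty,(1-\theta_T)v_\infty}^{1/2}.
\end{equation}
This is condition (ii). Statement (b) follows, which completes the proof for class F.

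\section{Discussion of the field operator, unitarity and time symmetry}
We now express the field in terms of $\G(z)=[\nabla\times\nabla\times{}-z^2\varepsilon(z)]^{-1}$. Smearing $\E$ with a smooth, compactly supported $\dd(\x)$ means taking $F=(\dd,0,0)$. The coefficients of the field are then the components of $W_-^\dagger F$. This vector is the weak limit, hence also the Abel limit, of the projection of $e^{iA_0t}e^{-iAt}F$ as $t\to-\infty$. By Duhamel's formula, its component on a free mode of frequency $\omega$ is that of
\begin{equation}
F-V(A-z^*)^{-1}F,\qquad z=\omega+i\eta,\quad\eta\to0^+ .
\label{abel}
\end{equation}
The limit is weak in the mode labels. Plane wave components make sense at $\eta>0$ because the support of $e^{-iAt}F$ grows at most at the speed of light.

Eliminating $\B$ and $\Y$ shows that $(A-z^*)^{-1}F$ has electric field $z^*\G(z)^\dagger\dd$. The vector (\ref{abel}) is therefore
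\begin{equation}
\big(\dd+z^{*2}[\varepsilon(z)^*-1]\G^\dagger\dd,\ 0,\ -igz^*\G^\dagger\dd\big).
\end{equation}
With the phase convention $\Y_\omega=-i\sqrt{\hbar\omega}\,\mathbf f_\omega$, which is that of Ref.~\cite{Drezet}, we obtain
\begin{gather}
\E=\int_0^\infty d\omega\,\omega^2\G(\omega)\sqrt{\frac{\hbar\varepsilon''}{\pi}}\,\mathbf f^{\rm in}_\omega
+\sum_j\int_{-\hat\kk\in\Gamma}d^3\kk\sqrt{\frac{\hbar k}{2}}\,\boldsymbol{\mathcal E}_{\kk j}\,a^{\rm in}_{\kk j}+{\rm h.c.},\label{field}\\
\boldsymbol{\mathcal E}_{\kk j}=\big[1+z^2\G(z)(\varepsilon(z)-1)\big]\frac{\mathbf e_{\kk j}e^{i\kk\cdot\x}}{(2\pi)^{3/2}}\Big|_{z=k+i0},
\end{gather}
where the $\mathbf e_{\kk j}$ are transverse unit vectors. The spectral density of $A$ in the state $F$ is $(\omega/\pi)\,{\rm Im}\br{\dd,\G\dd}$. Unitarity of $W_-$ then gives, for almost every $\omega>0$,
\begin{equation}
{\rm Im}\br{\dd,\G\dd}=\omega^2\|\sqrt{\varepsilon''}\,\G^\dagger\dd\|^2
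+\frac{\pi\omega}{2}\sum_j\int_{-\Gamma}d^2\n\,|\br{\boldsymbol{\mathcal E}_{\omega\n,j},\dd}|^2 .
\label{sum}
\end{equation}

For a finite body these are the known formulas~\cite{Drezet2,Semin,C24}. For a structured lossy substrate exactly one hemisphere contributes, and for a structured film in vacuum both do. In neither case do surface plasmons or grazing waves need further operators.

When $\Gamma$ has zero solid angle, Eqs.~(\ref{Ham}), (\ref{field}) and (\ref{sum}) are those of Gruner and Welsch, with no remainder and no auxiliary loss. This includes a halo with $\varepsilon''\sim1/r$, so the dissipation may tend to zero at infinity. Unitarity and time symmetry are intact: $\mathbf f^{\rm in}$ and $\mathbf f^{\rm out}$ are two complete sets in one Fock space, related by the unitary $W_+^\dagger W_-$ and exchanged by time reversal.

When $\Gamma$ has positive solid angle, the last term of Eq.~(\ref{sum}) cannot vanish identically. Otherwise each state in $W_-\HH_{\rm ph}(-\Gamma)$ would have $\E=0$ at all times, whereas it approaches a free light wave.

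Theorem 1 also identifies the remainder in the Hamiltonian of Ref.~\cite{Drezet}, which is the electromagnetic energy at the initial time $t_0$. For every $\Psi\in\HH_+$, as $t_0\to-\infty$, $\|u(t_0)\|$ converges to the norm of the photon component of $W_-^\dagger\Psi$. The remainder thus becomes the energy arriving through the transparent directions.

\section{A third kind of polariton in a paraboloidal hole}
Finally we show that the hypothesis on the geometry cannot be dropped. Let $\Pi=\{|\x_\perp|^2<x_3\}$, with $\x_\perp=(x_1,x_2)$. For $0\le\beta<1/2$ put
\begin{equation}
w=\br\x^{-\beta}\big[1+\br\x^{-\beta}\,{\rm dist}(\x,\mathbb R^3\setminus\Pi)\big]^{-2}.
\end{equation}
This envelope satisfies Eq.~(\ref{F1}) with exponent $\beta$, by the bound on $\br\x/\br\y$ in Section II B and because the distance is a Lipschitz function.

\textbf{Theorem 2.} \emph{Let $\rho=w^2$, or let $\rho$ equal $0$ in $\Pi$ and $1$ outside. Every direction other than the positive $x_3$ axis has infinite optical depth. Nevertheless there is a nonzero $\Psi\in\HH_+$ such that $e^{iA_0t}\Psi(t)\to0$ weakly as $t\to\infty$. This state is orthogonal to all outgoing Langevin modes and to all states that approach a free photon. Its time reverse has the same property for the incoming modes.}

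The first choice shows that $\beta=1/2$ cannot be lowered in Theorem 1. The second, which we treat with $\beta=0$, is a homogeneous absorber with an empty hole. In both cases $\rho\le w^2$, and $\rho=\br\x^{-2\beta}$ outside $\Pi$. Since $2\beta<1$, the statement on optical depth follows.

The construction is suggested by hollow waveguides, whose attenuation falls as the inverse cube of the radius~\cite{MS}. For a radius $\sqrt{x_3}$ this attenuation is integrable. Let $\Xi_k(\y)$ be the normalized positive ground state of $-\Delta-k^2|\y|^2/4$ in the unit disk, with Dirichlet boundary condition and eigenvalue $\lambda_k$. It is radial and smooth in $k$, and its radial equation continues it smoothly to the plane. Direct substitution shows that
\begin{equation}
\phi_k=x_3^{-1/2-i\lambda_k/(2k)}\,e^{ik|\y|^2/4}\,\Xi_k(\y),\qquad\y=\x_\perp/\sqrt{x_3},
\label{beam}
\end{equation}
solves $(2ik\partial_3+\Delta_\perp)\phi_k=0$ and vanishes on the wall.

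Put $\ell=x_3^\beta$ and $\delta=|\x_\perp|-\sqrt{x_3}$. Let $\zeta=\zeta_1(x_3)\zeta_2(\delta/\ell)$, where $\zeta_1$ rises smoothly from $0$ to $1$ on $[1,2]$ and $\zeta_2$ falls smoothly from $1$ to $0$ on $[0,1]$. The transverse cutoff thus takes place outside $\Pi$. For a nonzero $\Lambda\in C_c^\infty(0,\infty)$ define
\begin{equation}
Z=\zeta\int dk\,\Lambda(k)e^{ik(x_3-t)}\phi_k,\qquad
\tilde\E=-\partial_t\nabla\times(Z\mathbf e_1),\qquad
\tilde\B=\nabla\times\nabla\times(Z\mathbf e_1).
\label{Z}
\end{equation}
Then $(\partial_t+iM)\tilde u=(\mathbf r,0)$, where $\mathbf r=-\nabla\times(\mathbf e_1\Box Z)$ and $\Box=\partial_t^2-\Delta$. Appendix D shows that $\mathbf r=\mathbf r_1+\mathbf r_2$, with $\mathbf r_1$ supported outside $\Pi$ and
\begin{equation}
\|\sqrt\rho\,\tilde\E\|_{tx}^2+\|\mathbf r_1/\sqrt\rho\|_{tx}^2\le C\int_1^\infty x_3^{\beta-3/2}dx_3<\infty,\qquad\int\|\mathbf r_2\|\,dt<\infty .
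\label{horn}
\end{equation}
It also shows that $\|\tilde u(t)\|$ is bounded and does not tend to zero.

By Eq.~(\ref{horn}), the residual (\ref{trial}) has the form (\ref{good}). Condition (iii) holds with $\chi_0=1$ on the support of $\Lambda$. Section III B therefore gives a nonzero $\Psi\in\HH_+$ with $\Psi(t)-(\tilde u(t),0)\to0$.

The field $\tilde u$ is transverse and supported in $|\x_\perp|\le2\sqrt{x_3}$. Consider a free transverse wave whose Fourier transform is smooth and compactly supported away from the $p_3$ axis. By non-stationary phase, its norm in that region tends to zero. Such waves are dense among transverse fields, so $e^{iMt}\tilde u(t)\to0$ weakly. This proves Theorem 2.

\section{General conclusion and perspectives}
For media of classes F and P, the Huttner-Barnett Hamiltonian is diagonalized exactly by the Langevin modes together with the photons arriving from directions of finite optical depth. This replaces the requirement of dissipation at infinity by a necessary and sufficient condition, and it gives the complete mode set in the intermediate cases. When the medium has structure finer than a Fresnel zone at arbitrarily large distances, the rule can fail, because diffraction can guide light to infinity through a set of directions of zero solid angle.

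We have treated isotropic, non-magnetic media in which every material absorbs at every positive frequency. Strictly lossless components, sharp wedges and infinite wires are not covered by Theorem 1. For the paraboloidal hole we have proved that additional modes exist, and their classification remains open.

\appendix
\section{The bound on the envelope}
Equation (\ref{F1}) implies $w(\x)\le Cw(\y)\br{\x-\y}^N$. A translation by $\y$ thus has norm at most $C\br\y^N$ for each of the norms $\|w^{\pm1}F\|$, and convolution with a Schwartz function is bounded for them. This applies to $\chi(M)$, so Eqs.~(\ref{F2}) and (\ref{abs}) give $\|w^{-1}f_1\|_{tx}\le C\|\Psi\|$. It also gives $\|w\B_1\|\le C\|w\E_1\|$, since $\B_1=\chi_1(|\p|)\hat\p\times\E_1$.

The Logvinenko-Sereda theorem~\cite{LS} states that $\|F\|\le C\|F\|_{L^2(\Theta)}$ if $\Theta$ is thick and the Fourier transform of $F$ is supported in a fixed ball (see Ref.~\cite{Green} for an earlier use with damped waves). Convolve $w$ with a nonzero, nonnegative Schwartz function whose Fourier transform has compact support. The result $\tilde w$ is comparable to $w$, and the theorem applies to $\tilde w\E_1$. With Eq.~(\ref{F2}) we get, at each time,
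\begin{equation}
\|wu_1\|\le C\|\sqrt\rho\,\E_1\|+C\|\br\x^{-\mu}u_1\|.
\label{obs}
\end{equation}

To bound the last term, take a finite smooth partition of unity on the momentum support of $u_1$, such that one of $\pm p_1,\pm p_2,\pm p_3$ exceeds $c$ on each piece. Consider a compactly supported piece $\zeta(\p)$ on which $p_1\ge c$, and put
\begin{equation}
m(x_1)=\int_{-\infty}^{x_1}\br s^{-2\mu}ds,\qquad
\gamma(\p,\p')=\zeta(\p)\zeta(\p')\frac{|\p|+|\p'|}{p_1+p_1'} .
\end{equation}
The function $m$ is bounded because $\mu>1/2$. Let $Q$ be the symmetric operator whose momentum kernel is $\gamma$ times that of $m(x_1)$. Expanding $\gamma\in C_c^\infty$ in a Fourier integral writes $Q$ as a rapidly convergent integral of the operators $e^{-i\p\cdot\y}m\,e^{-i\p\cdot\y'}$. So $Q$ is bounded for both $\|F\|$ and $\|wF\|$.

The kernel of $Q$ is supported on $p_2=p_2'$, $p_3=p_3'$, where $(|\p|-|\p'|)\gamma=(p_1-p_1')\zeta(\p)\zeta(\p')$. Hence $i[|\p|,Q]=\zeta\br{x_1}^{-2\mu}\zeta$ exactly, and
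\begin{equation}
\frac{d}{dt}\br{u_1,Qu_1}=\|\br{x_1}^{-\mu}\zeta u_1\|^2+2\,{\rm Re}\br{Qu_1,f_1}.
\end{equation}
Let $D_T^2=\int_{-T}^T\|wu_1\|^2dt$, which is finite. Integrate the last identity, sum over the partition, and use Eqs.~(\ref{obs}) and (\ref{red}). This gives $D_T^2\le C\|\Psi\|^2+C\|\Psi\|D_T$. Therefore $D_T\le C\|\Psi\|$ for all $T$, which proves Eq.~(\ref{env}).

\section{Localization on the Fresnel scale}
We begin with an elementary fact. Let $O$ have kernel $O(\q,\x)$, let $\y(\q)$ be a position attached to $\q$, and let $\ell>0$. Suppose that, for every multi-index $\alpha$, the kernel $[(\x-\y(\q))/\ell]^\alpha O(\q,\x)$ defines an operator of norm at most $C_\alpha$. Suppose also that two positive weights obey
\begin{equation}
m'(\q)\le Cm(\x)(1+|\x-\y(\q)|/\ell)^N .
\label{wt}
\end{equation}
Then $\|m'OF\|\le C\|mF\|$. The variables may be restricted to subsets of $\mathbb R^3$.

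To see this, divide space into cubes of side $\ell$ centered at $\ell\mathbf i$, $\mathbf i\in\mathbb Z^3$. Let $O_{\mathbf{ij}}$ be the block with $\y$ in cube $\mathbf i$ and $\x$ in cube $\mathbf j$. On this block,
\begin{equation}
\mathbf j-\mathbf i=(\x-\y)/\ell+(\y/\ell-\mathbf i)-(\x/\ell-\mathbf j),
\end{equation}
and the last two terms are bounded multiplication operators. Expanding powers gives $\|O_{\mathbf{ij}}\|\le C_n\br{\mathbf i-\mathbf j}^{-n}$ for every $n$. The weights cost a factor $C\br{\mathbf i-\mathbf j}^N$, and Young's inequality sums the blocks.

\emph{Proof of Eq.~(\ref{L1}).} Write $\theta(\x)=\int\check\theta(\xi)e^{-i\xi\cdot\x}d^3\xi$ and $\lambda=\sqrt t$, and let $\widetilde F$ be the Fourier transform of $F$. The Fourier transform of $\theta_tU_tF$ at $\q\ne0$ is
\begin{equation}
\int a(\q,\xi)\,e^{i\lambda\hat\q\cdot\xi}\,\widetilde F(\q+\xi/\lambda)\,d^3\xi,\qquad
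a=\check\theta(\xi)\chi_1(|\p|)e^{i(t|\p|-\lambda\hat\q\cdot\xi)},\quad\p=\q+\xi/\lambda .
\end{equation}
The $\xi$-gradient of the phase of $a$ is $\lambda(\hat\p-\hat\q)$. Its modulus is at most $2|\xi|/|\p|\le C|\xi|$ on the support of $a$, and the higher derivatives of the phase are bounded there. So $|\partial_\xi^\alpha a|\le C_\alpha\br\xi^{-4}$, uniformly in $\q$ and $t$.

Multiplying the kernel by $[(\x-t\hat\q)/\lambda]^\alpha$ replaces $a$ by $(-i\partial_\xi)^\alpha a$. The resulting operator is uniformly bounded, by Minkowski's inequality. Take $\y=t\hat\q$, $\ell=\lambda$, $m=w^{\pm1}$ and $m'=w_t^{\pm1}$. Then Eq.~(\ref{F1}) gives Eq.~(\ref{wt}), and Eq.~(\ref{L1}) follows.

\emph{Proof of Eq.~(\ref{L2}).} Now put $\lambda=\sqrt{t+a}$ and $\ell=1+t/\lambda\le2\sqrt t$. We have
\begin{equation}
O=U_t^\dagger\theta_{t+a}U_t=\int\check\theta(\xi)\,b_\xi(\p)\,e^{-i\xi\cdot\x/\lambda}d^3\xi,\qquad
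b_\xi=\chi_1(|\p|)\chi_1(|\p+\xi/\lambda|)e^{it(|\p+\xi/\lambda|-|\p|)} .
\end{equation}
Since $|\partial_\p^\alpha b_\xi|\le C_\alpha(\ell\br\xi)^{|\alpha|}$, the position kernel of $O$ satisfies the hypothesis above at scale $\ell$, with $\y$ the output position.

If $\lambda\ge t/8$, then $\ell\le9$ and Eq.~(\ref{wt}) holds everywhere with $m=m'=w$. So $\|wOF\|\le C\|wF\|$.

If $\lambda<t/8$, let $P_t$ be the indicator of $|\x|\ge t/2$. On that region Eq.~(\ref{F1}) gives Eq.~(\ref{wt}), so $\|wP_tOP_tF\|\le C\|wF\|$. Also $\theta_{t+a}$ is supported in $|\x|\le t/4$. By non-stationary phase, the kernel of $U_t$ is smaller than any power of $1/t$ at separations below $3t/4$. Hence $\|\theta_{t+a}U_t(1-P_t)\|\le C/t$ and $\|O-P_tOP_t\|\le C/t$. As $O$ is self-adjoint, Eq.~(\ref{L2}) follows in both cases.

\section{Structured films and substrates}
We prove (a) and (b) for class P. Non-stationary phase and density give, for $F\in L^2$,
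\begin{equation}
1_{x_3>0}\,e^{-i|\p|t}F-e^{-i|\p|t}\,1_{p_3>0}F\to0\qquad(t\to\infty).
\label{half}
\end{equation}
If a free wave has a smooth Fourier transform, compactly supported in $\hat\p\in\Gamma$, its norm on $\Omega$ decays faster than any power of $t$ for the same reason. Equations (\ref{trial}) and (\ref{good}) then give (b).

For (a), let $\zeta(x_3)$ rise smoothly from $0$ to $1$ on $[0,L]$. Split $\E_1$ using $\zeta(x_3)$, $\zeta(-x_3)$ and the remainder. The remainder, and the part on a closed side, belong to $L^2_{tx}$ by Eq.~(\ref{red}). They are unchanged by averaging with $\kappa$, so they tend to zero. It remains to treat an open side, say the upper one.

Let $\mathbf Z$ be the field $\E_1$ of the state $iA^{-1}\Psi\in\HH_I$, so that $\partial_t\mathbf Z=\E_1$. By Eq.~(\ref{red}), $\Box\mathbf Z$ is the space-time convolution of the current of that state with a Schwartz function. This current is in $L^2_{tx}$ and vanishes above a finite height. Hence $\br{x_3}^2\Box\mathbf Z$ is square integrable over $x_3>-L$ and all times.

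In the layer, $\mathbf Z$ is square integrable in space and time. So are its derivatives in $t$, $x_1$ and $x_2$, because the conjugate frequencies are bounded. The wave equation gives the same for $\partial_3^2\mathbf Z$, and interpolation gives it for $\partial_3\mathbf Z$. The odd extension $\mathbf Z_o(x_3)=(\zeta\mathbf Z)(x_3)-(\zeta\mathbf Z)(-x_3)$ therefore satisfies
\begin{equation}
\Box\mathbf Z_o=F,\qquad F\text{ odd in }x_3,\qquad\br{x_3}^2F\in L^2_{tx},
\end{equation}
with bounded $\p_\perp=(p_1,p_2)$.

The amplitudes $b_\pm=e^{\pm i|\p|t}(\partial_t\mp i|\p|)\mathbf Z_o$ obey $\partial_tb_\pm=e^{\pm i|\p|t}F$. Restrict $F$ to $T<t<T'$, transform it in $t$ and $\x_\perp$, and let $n(\omega,\p_\perp)$ be the $L^2(dx_3)$ norm of $\br{x_3}^2$ times the result. Oddness gives, at each momentum,
\begin{equation}
|b_\pm(T')-b_\pm(T)|\le C\min(|p_3|,1)\,n(\pm|\p|,\p_\perp).
\end{equation}
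Changing variables from $p_3$ to $\omega=|\p|$ produces the Jacobian $|\p|/|p_3|$. Its product with $\min(|p_3|,1)^2$ is bounded. Hence
\begin{equation}
\|b_\pm(T')-b_\pm(T)\|^2\le C\int_T^{T'}\|\br{x_3}^2F\|^2dt,
\end{equation}
and $b_\pm$ converge.

Now $2\partial_t\mathbf Z_o=e^{-i|\p|t}b_++e^{i|\p|t}b_-$. Averaging with $\kappa$ preserves the left side and removes negative frequencies, so
\begin{equation}
2\partial_t\mathbf Z_o-e^{-i|\p|t}\chi_0(|\p|)b_+(\infty)\to0 .
\end{equation}
Since $\zeta\E_1=1_{x_3>0}\,\partial_t\mathbf Z_o$, Eq.~(\ref{half}) shows that $e^{i|\p|t}\zeta\E_1$ converges to a function supported in $p_3\ge0$. Together with $\B_1=\hat\p\times\E_1$, this proves (a).

\section{Estimates for the paraboloidal beam}
On the support of $\zeta$ we have $x_3\ge1$, $|\y|\le2$ and $1\le\ell\le\sqrt{x_3}$, and $\br\x$ is comparable to $x_3$. Inside $\Pi$, the distance to the wall is there at least $|\delta|/2$. Together with Eq.~(\ref{beam}), this gives
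\begin{equation}
w\le\frac{C}{\ell(1+|\delta|/\ell)^2},\qquad|\phi_k|\le\frac{C|\delta|}{x_3},\qquad
|\partial_\perp^\alpha\partial_3^n\phi_k|\le Cx_3^{-1/2-|\alpha|/2-n}.
\end{equation}
For $x_3\ge2$, the derivatives of $\zeta$ are supported in the shell $0\le\delta\le\ell$. Those of order $n$ are $O(\ell^{-n})$, and those containing $\partial_3$ are also $O(\ell^{-1}x_3^{-1/2})$. We compute space-time norms by Plancherel's theorem in $t$.

The frequency components of $\tilde\E$ are at most $C(\ell+|\delta|)/x_3$, and the transverse area element is at most $C\sqrt{x_3}\,d\delta$. So $\|w\tilde\E\|_{tx}^2\le C\int\ell\,x_3^{-3/2}dx_3$.

The frequency components of $-\Box Z$ are $\Lambda e^{ikx_3}$ times
\begin{equation}
\big[(2ik\partial_3\zeta+\Delta\zeta)\phi_k+2\nabla\zeta\cdot\nabla\phi_k\big]+\zeta\partial_3^2\phi_k .
\end{equation}
Let $\mathbf r_1$ be the contribution of the bracket to $\mathbf r$, restricted to $x_3\ge2$. The bracket and its first derivatives are at most $C/(\ell x_3)$. The shell has cross section $O(\ell\sqrt{x_3})$, and $\rho\ge c\ell^{-2}$ in it. So $\|\mathbf r_1/\sqrt\rho\|_{tx}^2\le C\int\ell\,x_3^{-3/2}dx_3$.

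The components of the remainder $\mathbf r_2$ are $O(x_3^{-5/2})$, and their $k$-derivatives are $O(x_3^{-3/2})$, on a cross section $O(x_3)$. Hence $\br t\mathbf r_2\in L^2_{tx}$, and $\|\mathbf r_2\|$ is integrable. This proves Eq.~(\ref{horn}).

Integration by parts in $k$ bounds $Z$ and its derivatives by
\begin{equation}
C_nx_3^{-1/2}\big[1+|x_3-t|/\ln(2+x_3)\big]^{-n}
\label{pulse}
\end{equation}
for every $n$. In particular $\tilde u(t)$ and its derivatives are square integrable. The identity $\partial_t\|\tilde u\|^2=2\,{\rm Re}\br{\tilde\E,\mathbf r}$, with Eq.~(\ref{horn}) and Gronwall's inequality, shows that $\|\tilde u(t)\|$ is bounded.

Finally, the components of $\tilde E_2=-\partial_t\partial_3Z$ are $-k^2\Lambda e^{ikx_3}[\zeta\phi_k+O(1/x_3)]$, and $\int_{|\y|<1}|\phi_k|^2d^2\x_\perp=1$. Therefore $\int dt\,d^2\x_\perp|\tilde\E|^2\ge c$ for all large $x_3$. Integrate this over $T<x_3<2T$. By Eq.~(\ref{pulse}), the times outside $(T/2,3T)$ contribute $o(1)$. Thus $\int_{T/2}^{3T}\|\tilde u\|^2dt\ge cT/2$ for large $T$, and $\|\tilde u(t)\|$ does not tend to zero.

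\end{document}
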